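\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem*{condM}{Condition M$_p$}
\newtheorem*{condC}{Condition C$^+$}
\newtheorem*{condE}{Condition E$_0$}

\title{On the critical moment and the minimal speed\\ of generalized excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider adapted processes on $\Z^d$, $d\ge2$, which have drift at least $\lambda$ in a direction $\ell$ at first visits to sites, and take centered, uniformly elliptic steps at later visits. Menshikov, Popov, Ram\'\i rez and Vachkovskaia proved that such a process is ballistic if its jumps are bounded. We show that a bound on the conditional $p$th moments of the jumps guarantees ballisticity if and only if $p>1+1/d$. For $1+1/d<p\le2$ we prove that the speed is at least $c\lambda^\theta$, where $\theta=d(p-1)/(d(p-1)-1)$, and that this order is attained. For bounded jumps the least possible speed is of order $\lambda^{d/(d-1)}$. If the jumps are bounded and the drift decays like $n^{-a}$, the critical exponent for directional transience is $(d-1)/(2d)$; Alves, Iacobelli and Valle had conjectured transience for all $a<1/2$. The lower bounds come from applying an estimate of Alexandrov type to the returns of each given age.
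\end{abstract}

\section{Introduction and results}

Fix $d\ge2$ and let $e_1,\dots,e_d$ be the coordinate vectors of $\Z^d$. The \emph{excited random walk} $(X_n,n\ge0)$ moves as a simple random walk, with one exception: when it leaves a site for the first time, its step is biased towards $e_1$. Benjamini and Wilson~\cite{BW}, who introduced the model, showed that $X_n\cdot e_1\to\infty$. For $d\ge4$ they also showed that the walk is \emph{ballistic}, that is, $\liminf X_n\cdot e_1/n>0$ a.s. Kozma~\cite{K3,K2} settled the dimensions $3$ and $2$, and B\'erard and Ram\'\i rez~\cite{BR} obtained a central limit theorem.

Menshikov, Popov, Ram\'\i rez and Vachkovskaia~\cite[Theorem~1.1]{MPRV} then proved that ballisticity holds for every uniformly elliptic adapted process with bounded jumps which has a uniformly positive drift in a fixed direction at first visits and no drift otherwise. Two questions remain. How heavy may the jumps be? And how slow can the process be when the drift is weak? The proof in~\cite{MPRV} uses regeneration times, Azuma's inequality and a lower bound $n^{1/2+\alpha}$ on the range, with a small $\alpha$ that depends on the ellipticity constants. The later papers~\cite{MP,AIV} keep both the bounded jumps and an exponent of this kind. Here we answer the two questions by a different method.

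Let $X$ be a $\Z^d$-valued process with $X_0=0$, adapted to a filtration $(\F_n)$. Write $\|\cdot\|$ for the Euclidean norm, $\Sph^{d-1}$ for the unit sphere, and
\[
\Delta_n=X_{n+1}-X_n,\qquad \delta_n=\IE(\Delta_n\mid\F_n).
\]
Call the time $n$ \emph{fresh} if $X_n\notin\{X_0,\dots,X_{n-1}\}$, and a \emph{return} otherwise. We work with the following three conditions, each of which is to hold a.s.\ for every $n$.

\begin{condM}
There is $K>0$ such that $\IE(\|\Delta_n\|^p\mid\F_n)\le K^p$.
\end{condM}

\begin{condC}
There are $\ell\in\Sph^{d-1}$ and $\lambda\in(0,1]$ such that $\delta_n\cdot\ell\ge\lambda$ if $n$ is fresh, and $\delta_n=0$ if $n$ is a return.
\end{condC}

\begin{condE}
There are $h,r>0$ such that, for every $\ell'\in\Sph^{d-1}$, we have $\IP[\Delta_n\cdot\ell'>r\mid\F_n]\ge h$ if $n$ is a return.
\end{condE}

Condition C$^+$ is taken from~\cite{MPRV}. Condition E$_0$ follows from the ellipticity assumed there, and M$_p$ replaces the assumption $\|\Delta_n\|\le K$. For $1+1/d<p\le2$ put
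\[
\beta=p-1-\frac1d\in(0,1),\qquad \theta=\frac{p-1}{\beta}=\frac{d(p-1)}{d(p-1)-1}.
\]
Our main result is the following.

\begin{theo}\label{t:main}
Let $d\ge2$ and $1+1/d<p\le2$. There is $c=c(d,p,K,h,r)>0$ such that every process satisfying Conditions \textup{M$_p$}, \textup{C$^+$} and \textup{E$_0$} obeys
\[
\liminf_{n\to\infty}\frac{X_n\cdot\ell}{n}\ge c\lambda^\theta\qquad\text{a.s.}
\]
In particular, if the jumps are bounded, or if \textup{M$_p$} holds for some $p\ge2$, then the lower speed is at least $c\lambda^{d/(d-1)}$.
\end{theo}

Neither the power of $\lambda$ nor the range of $p$ can be improved.

\begin{theo}\label{t:sharp}
Let $d\ge2$ and $1+1/d\le p\le2$. There are positive constants $K,h,r,\lambda_0,C$, depending only on $d$ and $p$, such that for every $\lambda\in(0,\lambda_0]$ some process satisfies Conditions \textup{M$_p$}, \textup{C$^+$} and \textup{E$_0$} and has the following property.
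\begin{itemize}
\item[\textup{(i)}] If $p>1+1/d$, then $\limsup X_n\cdot\ell/n\le C\lambda^\theta$ a.s.
\item[\textup{(ii)}] If $p=1+1/d$, then $X_n/n\to0$ a.s.
\end{itemize}
For $p=2$ the process can be chosen to have nearest-neighbor jumps, each with conditional probability at least $1/(4d)$.
\end{theo}

So, within the class of~\cite{MPRV}, the least possible speed is of order $\lambda^{d/(d-1)}$.

Alves, Iacobelli and Valle~\cite{AIV} studied the bounded-jump model in which the lower bound on the drift decays like $n^{-a}$. They proved that $X_n\cdot\ell\to\infty$ with positive probability when $a$ is below a model-dependent constant smaller than $1/6$. They conjectured that this holds almost surely, that the displacement is at least of order $n^{1-a}$, and that transience extends to all $a<1/2$. The next theorem confirms the first conjecture for $a<(d-1)/(2d)$ and disproves the other two.

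\begin{theo}\label{t:decay}
Let $d\ge2$, $1+1/d<p\le2$ and $a>0$. In Condition \textup{C$^+$}, replace the bound $\delta_n\cdot\ell\ge\lambda$ by $\delta_n\cdot\ell\ge\lambda(n+1)^{-a}$, and keep Conditions \textup{M$_p$} and \textup{E$_0$}.
\begin{itemize}
\item[\textup{(i)}] If $a<\beta/p$, then $\liminf X_n\cdot\ell/n^{1-a\theta}>0$ a.s.
\item[\textup{(ii)}] Let $p=2$, so that $\beta/p=(d-1)/(2d)$. For small $\lambda$ there is a uniformly elliptic nearest-neighbor process satisfying these conditions such that, a.s., $X_n\cdot\ell=n^{1-a\theta+o(1)}$ if $a<(d-1)/(2d)$, and $\liminf X_n\cdot\ell=-\infty$ if $a>(d-1)/(2d)$.
\end{itemize}
\end{theo}

We do not treat the case $a=\beta/p$. The method also answers the martingale part of a question of Menshikov and Popov~\cite{MP} on the range; see Remark~\ref{r:range}.

The proof of Theorem~\ref{t:main} has two ingredients. The first is a bound on the number of returns to a set of $m$ sites that is known in advance: in mean, it is at most of order $m^{1/d}$ times the displacement of the process. This is a version of the Alexandrov--Bakelman--Pucci estimate, whose discrete forms go back to Lawler~\cite{L} and to Kuo and Trudinger~\cite{KT}. The second is a classification of returns by \emph{age}, which is roughly the number of sites discovered since the first visit to the current site. It resembles the dyadic decomposition used for self-intersections of random walks, as in~\cite{LG}. A return of age $m$ requires a martingale fluctuation of size $\lambda m$. For fixed $\lambda$, the two ingredients show that returns of age about $m$ occupy a fraction $O(m^{1/d+1-p})$ of the time. This is summable over dyadic $m$ exactly when $p>1+1/d$.

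The examples use the steps at fresh times to confine the process. That mechanism comes from the centrally excited walk, whose limit shape was recently found in~\cite{BNPS}. A walk pushed towards an axis at every step appears in~\cite[Example~1.3]{MP}.

The rest of the paper is arranged as follows. Section~\ref{s:age} defines ages and states the central estimate, Proposition~\ref{p:drift}. Section~\ref{s:main} deduces the lower bounds from it and constructs the examples. Proposition~\ref{p:drift} is proved in Section~\ref{s:returns}, using the bound on returns to a given set (Proposition~\ref{p:set}), whose proof is left to Section~\ref{s:set}. The letters $c,C$ denote positive constants which may change from line to line. They depend only on $d,p,K,h,r$, and never on $\lambda$.

\section{The age structure}\label{s:age}

Let $N_n$ be the number of fresh times in $[0,n)$, and define
\[
M_n=X_n-\sum_{k<n}\delta_k,\qquad D_n=\sum_{k<n}\delta_k\cdot\ell,\qquad H_n=\frac{D_n}{\lambda}.
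\]
Then $M$ is a martingale and $X_n\cdot\ell=M_n\cdot\ell+D_n$. We use $H$ as a clock. Its increment $H_{n+1}-H_n$ vanishes if $n$ is a return and belongs to $[1,K/\lambda]$ if $n$ is fresh. Since $\|\delta_n\|\le K$, at all times we have
\begin{equation}\label{e:clock}
\delta_n\cdot\ell=\lambda(H_{n+1}-H_n),\qquad \|\delta_n\|\le K(H_{n+1}-H_n).
\end{equation}

Burkholder's inequality~\cite{B} bounds the $L^p$ norm of the maximum of a martingale by a constant times that of its square function. For $1<p\le2$ we also have $(\sum x_k^2)^{p/2}\le\sum|x_k|^p$. Hence M$_p$ gives, for bounded stopping times $\sigma\le\tau$,
\begin{equation}\label{e:bdg}
\IE\Bigl(\max_{\sigma\le k\le\tau}\|M_k-M_\sigma\|^p\Bigm|\F_\sigma\Bigr)\le C\,\IE(\tau-\sigma\mid\F_\sigma).
\end{equation}
By the Borel--Cantelli lemma along powers of $2$,
\begin{equation}\label{e:small}
M_n=o(n^\gamma)\quad\text{a.s., for every }\gamma>1/p.
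\end{equation}

Let $\iota(n)=\min\{k:X_k=X_n\}$ and
\[
\age(n)=H_n-H_{\iota(n)}.
\]
Fresh times have age $0$, and returns have age at least $1$. Because $X_n=X_{\iota(n)}$, the martingale has to cancel the drift received between these two times:
\begin{equation}\label{e:cancel}
(M_{\iota(n)}-M_n)\cdot\ell=\lambda\age(n).
\end{equation}
For $m\in\{1,2,4,\dots\}$ put
\[
U_m(s,t)=\#\{k\in[s,t):m\le\age(k)<2m\}.
\]
Every return in $[s,t)$ is counted by exactly one of these variables. In Section~\ref{s:returns} we estimate them and obtain the following.

\begin{prop}\label{p:drift}
Let $1+1/d<p\le2$ and $n\ge1$. If Conditions \textup{M$_p$}, \textup{C$^+$} and \textup{E$_0$} hold at the times $0,\dots,n-1$, then
\[
\IP[D_n<c\lambda^\theta n]\le C(\lambda^pn^\beta)^{-1/3}.
\]
\end{prop}

\section{Proof of the main results}\label{s:main}

\subsection{Proof of Theorem~\ref{t:main}}

The bound in Proposition~\ref{p:drift} is summable along $n=2^i$. Since $D$ is nondecreasing, a.s.\ $D_n\ge c\lambda^\theta n/2$ for all large $n$. By~\eqref{e:small}, $X_n\cdot\ell=D_n+o(n)$. \qed

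\subsection{Proof of Theorem~\ref{t:sharp}}\label{s:examples}

In this subsection $c$ and $C$ depend only on $d$ and $p$.

\medskip\noindent\textsc{The case $p=2$.}
With Theorem~\ref{t:decay} in mind, let $\lambda_n=\lambda(n+1)^{-a}$, where $a\ge0$ and $\lambda\le1/(2d)$. Take $\ell=e_1$. At returns the process makes a simple random walk step. At a fresh time $n$ with $X_n=x$, it makes the step
\[
\pm e_1\ \text{ with probability }\frac{1\pm d\lambda_n}{2d},\qquad
\pm e_i\ \text{ with probability }\frac{2\mp\sgn x_i}{4d}\quad(i\ge2).
\]
All these probabilities are at least $1/(4d)$, and $\delta_n\cdot\ell=\lambda_n$ at fresh times.

For $R\ge1$ let $\chi(x)=\sum_{i\ge2}\bigl((R^2+x_i^2)^{1/2}-R\bigr)$. The process $\chi(X_k)$ is nonnegative, starts at $0$, and has increments bounded by $1$. By Taylor's formula,
\[
\IE\bigl(\chi(X_{k+1})-\chi(X_k)\mid\F_k\bigr)\le\frac1{2R}-\frac1{4d}\one\Bigl\{k\text{ is fresh},\ \max_{i\ge2}|X_k\cdot e_i|>R\Bigr\}.
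\]
By Azuma's inequality, outside an event of probability $Ce^{-c\log^2n}$, the indicator equals $1$ for at most $2dn/R+\sqrt n\log n$ times $k<n$, and $\max_{k\le n}\|M_k\|\le\sqrt n\log n$. The sites visited at the other fresh times then lie in a box containing at most $(2R+1)^{d-1}(D_n+2\sqrt n\log n+1)$ sites. So there is $C_0=C_0(d)$ such that, for each deterministic sequence $R_n\ge1$, a.s.\ for all large $n$,
\begin{equation}\label{e:tube}
N_n\le C_0R_n^{d-1}\bigl(D_n+\sqrt n\log n\bigr)+\frac{2dn}{R_n}.
\end{equation}
Now let $a=0$, so that $D_n=\lambda N_n$. For $\lambda\le1/(2C_0)$ take $R_n=(2C_0\lambda)^{-1/(d-1)}$. Then~\eqref{e:tube} gives $\limsup N_n/n\le C\lambda^{1/(d-1)}$, and therefore $\limsup X_n\cdot\ell/n\le C\lambda^{d/(d-1)}$.

\medskip\noindent\textsc{The construction for $p<2$.}
We keep the process in an orthant by a small drift away from the faces, and we cancel that drift by rare long jumps. Put
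\[
q=\frac p{p-1}\in(2,d+1],\qquad \ell=-\frac{e_1+\dots+e_d}{\sqrt d},\qquad \eta=\lambda\sqrt d,
\]
and assume $\eta\le1/2$. Fix an integer $b\ge2$ with
\begin{equation}\label{e:b}
(q-2)\bigl(2b-(q-1)2^q\bigr)\ge2d.
\end{equation}
Let $L(u)=\lceil\Lambda u^{q-1}\rceil$. The number $\Lambda=\Lambda(d,p)\ge2$ will be chosen at the end, and the constants $C$ below do not depend on it.

Together with $X$ we define a process $Z$ on $\{b,b+1,\dots\}^d$, started at $z_*=(b,\dots,b)$. Suppose that $Z_n=z$.
\begin{itemize}
\item If $n$ is a return, $\Delta_n$ is drawn with probabilities proportional to the following weights, for $1\le i\le d$. The \emph{short step} $\pm e_i$ has weight $1\pm b/z_i$, and the \emph{long jump} $-L(z_i)e_i$ has weight $2b/(z_iL(z_i))$.
\item If $n$ is fresh, let $i$ be the first index at which $z$ is largest and $j$ the first at which it is smallest. Then $\Delta_n=-e_i$ with probability $\eta$, and $\Delta_n=e_j-e_i$ otherwise.
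\end{itemize}
We set $Z_{n+1}=z_*$ after a long jump, and also when $n$ is fresh and $z=z_*$. In all other cases $Z_{n+1}=z+\Delta_n$, which again belongs to $\{b,b+1,\dots\}^d$.

Condition C$^+$ holds by construction, and $D_n=\lambda N_n$. Write $g(z)=\sum_iz_i^{-q}$. The total weight at a return is $2d(1+\omega(z))$, where
\begin{equation}\label{e:omega}
\omega(z)=\frac bd\sum_i\frac1{z_iL(z_i)}\le\min\Bigl\{1,\frac b\Lambda g(z)\Bigr\},
\end{equation}
and a long jump occurs with probability $\omega(z)/(1+\omega(z))$. Since $(p-1)(q-1)=1$, long jumps contribute at most $b(2\Lambda)^{p-1}$ to the $p$th moment, so M$_p$ holds. For each $i$, the step $e_i$ has weight at least $1$. If $z_i>b$, the step $-e_i$ has weight at least $1/(b+1)$, and if $z_i=b$, the long jump along $-e_i$ has weight $2/L(b)$. So E$_0$ holds. The constants $K,h,r$ do not depend on $\lambda$.

Long jumps divide time into \emph{epochs}. In each epoch, $Z$ stays at $z_*$ until the first return, and from then on $X-Z$ is constant. Thus the fresh times with $Z=z_*$ form an initial segment of the epoch, and each $z\ne z_*$ is the value of $Z$ at no more than one fresh time of the epoch.

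\medskip\noindent\textsc{A Lyapunov function.}
Let $F(u)=u^{2-q}$ and $f(z)=\sum_iF(z_i)$, a bounded positive function. For $u\ge2$,
\begin{align*}
F(u+1)+F(u-1)-2F(u)&\le(q-2)(q-1)2^qu^{-q},\\
F(u+1)-F(u-1)&\le-2(q-2)u^{1-q}.
\end{align*}
By~\eqref{e:b}, at a return with $Z_n=z$,
\begin{equation}\label{e:short}
\IE\bigl(f(Z_{n+1})-f(z)\mid\F_n,\ \text{the step is short}\bigr)\le-g(z).
\end{equation}

Consider next a fresh time with $Z_n=z\ne z_*$, and let $u=\max_iz_i$, $u'=\min_iz_i$. The mean increment of $f(Z)$ is $\eta(F(u-1)-F(u))$ if $u=u'$. Otherwise it is
\[
F(u-1)-F(u)-(1-\eta)\bigl(F(u')-F(u'+1)\bigr).
\]
In both cases it is at most $C\lambda u^{1-q}$, by convexity of $F$. If $u-u'\ge2+\eta u$, then $u'+1\le(1-\eta)(u-1)$, and the mean increment is at most
\[
(q-2)\bigl((u-1)^{1-q}-(1-\eta)(u'+1)^{1-q}\bigr)\le0.
\]
For given $u$, at most $C(1+\lambda u)^{d-1}$ points $z$ satisfy $u-u'<2+\eta u$. Let $R\ge1$. Summed over the fresh times of one epoch at which $u\le R$, the positive parts of these mean increments are therefore at most
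\begin{equation}\label{e:fresh}
C\sum_{u\le R}\lambda u^{1-q}(1+\lambda u)^{d-1}\le C\,\Gamma(R),\qquad\text{where }\ \Gamma(R)=1+\lambda^d\sum_{1\le u\le R}u^{d-q}.
\end{equation}
A fresh time with $u>R$ contributes at most $C\lambda R^{1-q}$, and one with $Z=z_*$ contributes nothing.

Let $J_n$ be the number of long jumps among the first $n$ steps, and let $Q_n$ be the sum of $g(Z_k)$ over the returns $k<n$. Denote by $\bar J,\bar Q,\bar N$ the upper limits of $J_n/n$, $Q_n/n$, $N_n/n$. We claim that a.s.
\begin{equation}\label{e:three}
\bar J\le\frac b\Lambda\bar Q,\qquad
\bar Q\le C\,\Gamma(R)\bar J+CR^{1-q}\lambda\bar N,\qquad
\lambda\bar N\le C\bar Q^{1/q}.
\end{equation}
We use the martingale law of large numbers: a sum of $n$ uniformly bounded adapted variables differs from the sum of their conditional means by $o(n)$ a.s. The first inequality then follows from~\eqref{e:omega}. For the second, sum the increments of $f(Z)$. A long jump raises $f(Z)$ by at most $f(z_*)$, and the step at a return is short with probability at least $1/2$. So~\eqref{e:short} and~\eqref{e:fresh} give
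\[
\tfrac12Q_n\le C\,\Gamma(R)(J_n+1)+C\lambda R^{1-q}N_n+o(n).
\]

For the third inequality consider $\sum_i(Z_n\cdot e_i-b)$. This process is nonnegative, starts at $0$ and does not increase at long jumps. Its increments over the other steps therefore have a nonnegative sum. Their conditional mean is at most $b\,g(Z_k)^{1/q}$ at a return, and equals $-\eta$ at a fresh time with $Z_k\ne z_*$. Let $N_n^*$ count the fresh times $k<n$ with $Z_k=z_*$. By H\"older's inequality,
\[
\eta(N_n-N_n^*)\le b\,n^{1-1/q}Q_n^{1/q}+o(n).
\]
At each time counted by $N_n^*$, the process $X$ stays put with probability $1-\eta\ge1/2$, and this ends the initial segment of the epoch. Hence $\limsup N_n^*/n\le2\bar J\le b\bar Q$. As $\bar Q\le d$, the proof of~\eqref{e:three} is complete.

\medskip\noindent\textsc{Proof of part} (i) \textsc{for} $p<2$.
Here $q<d+1$ and $\theta(d+1-q)=d$. With $R=\lambda^{-\theta}$ we have $\Gamma(R)\le C$. If $\Lambda$ is large, the first two inequalities in~\eqref{e:three} give $\bar Q\le CR^{1-q}\lambda\bar N$. The third then gives $(\lambda\bar N)^q\le CR^{1-q}\lambda\bar N$, that is, $\lambda\bar N\le C\lambda^\theta$. By~\eqref{e:small}, $\limsup X_n\cdot\ell/n=\lambda\bar N$.

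\medskip\noindent\textsc{Proof of part} (ii).
Here $q=d+1$. We first show that $\bar J=0$. Condition on the past at the start of an epoch, and count time from that moment. Let $\tilde\IE$ refer to the continuation in which every step at a return is conditioned to be short. During its first $t\ge1$ steps the coordinates of $Z$ are at most $b+t$. By~\eqref{e:short} and~\eqref{e:fresh},
\[
\tilde\IE\sum_{\text{returns }k<t}g(Z_k)\le f(z_*)+C\,\Gamma(b+t)\le C\log(t+1).
\]
By~\eqref{e:omega} and Jensen's inequality, the probability that the true process makes no long jump in these $t$ steps is
\[
\tilde\IE\prod_{\text{returns }k<t}\frac1{1+\omega(Z_k)}\ge(t+1)^{-Cb/\Lambda}\ge(t+1)^{-1/2},
\]
provided that $\Lambda$ is large. So the length of each epoch, truncated at $t$, has conditional mean at least $t/\sqrt{t+1}$. The martingale law of large numbers yields $\bar J\le\sqrt{t+1}/t$ for every $t$, so $\bar J=0$.

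Letting $R\to\infty$ in~\eqref{e:three}, we get $\bar Q=0$ and then $\bar N=0$. Since $\|X_n-M_n\|\le KN_n$, it follows from~\eqref{e:small} that $X_n/n\to0$ a.s. \qed

\subsection{Proof of Theorem~\ref{t:decay}}

For (i), apply Proposition~\ref{p:drift} with $\lambda n^{-a}$ in place of $\lambda$:
\[
\IP[D_n<c\lambda^\theta n^{1-a\theta}]\le C(\lambda^pn^{\beta-ap})^{-1/3}.
\]
This is summable along powers of $2$, and $1-a\theta>1/p$. The monotonicity of $D$ and~\eqref{e:small} finish the proof.

For (ii), take the nearest-neighbor process of Section~\ref{s:examples}. An example for one value of $a$ satisfies the conditions for all larger values, so we may assume $a<1/2$. Let $\gamma_0\le1-a$ be the infimum of those $\gamma$ for which $D_n=O(n^\gamma)$ a.s. If $\max\{\gamma_0,1/2\}<\gamma<1$, then~\eqref{e:tube} with $R_n=n^{(1-\gamma)/d}$ gives $N_n=O(n^{1-(1-\gamma)/d})$. Summing the drifts over dyadic intervals of time, we obtain $\gamma_0\le1-(1-\gamma)/d-a$. When $\gamma_0\ge1/2$ we may let $\gamma\downarrow\gamma_0$. Hence
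\[
\gamma_0<\frac12\qquad\text{or}\qquad\gamma_0\le1-\frac{ad}{d-1}=1-a\theta.
\]
For $a<(d-1)/(2d)$, this and~\eqref{e:small} give the upper bound matching (i).

For $a>(d-1)/(2d)$ it gives $D_n=o(\sqrt n)$. The martingale $M_n\cdot e_1$ has bounded increments, whose conditional variances are at least $1/(2d)$. By the law of the iterated logarithm for such martingales~\cite{S}, $\liminf M_n\cdot e_1/\sqrt n=-\infty$ a.s. Therefore $\liminf X_n\cdot e_1=-\infty$ a.s. \qed

\section{Return estimates and growth of the drift}\label{s:returns}

In this section and the next we assume Conditions M$_p$, C$^+$ and E$_0$, with $1+1/d<p\le2$. Each estimate uses the conditions only before the last time that appears in it.

\subsection{Return estimates}

The dimension enters through the following fact, proved in Section~\ref{s:set}.

\begin{prop}\label{p:set}
Let $\sigma\le\tau$ be bounded stopping times, let $\mu\in[\lambda,1]$, and let $A$ be an $\F_\sigma$-measurable set of at most $m$ sites. If $W$ is the number of returns $k\in[\sigma,\tau)$ with $X_k\in A$, then
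\[
\IE(W\mid\F_\sigma)\le C\mu^{-1}(\mu m)^{1/d}\,\IE\bigl(\|M_\tau-M_\sigma\|+\mu(H_\tau-H_\sigma)\mid\F_\sigma\bigr).
\]
\end{prop}

The parameter $\mu$ lets us use the fact that the drift along $\ell$ may be much smaller than the drift across it. It is needed to obtain the exact power of $\lambda$.

We now bound the number of returns of a given age. Write $\IE_s$ for $\IE(\,\cdot\mid\F_s)$.

\begin{prop}\label{p:age}
Let $s\ge0$ be an integer, $\tau\ge s$ a bounded stopping time, and $m\in\{1,2,4,\dots\}$.
\begin{itemize}
\item[\textup{(i)}] For all $\mu\in[\lambda,1]$ and $B\ge1$,
\[
\IE_sU_m(s,\tau)\le CB(\mu m)^{1/d}\,\IE_s(H_\tau-H_s+m)+CB^{1-p}\mu^{-1}(\mu m)^{-\beta}\,\IE_s(\tau-s).
\]
\item[\textup{(ii)}] If $\lambda m\ge1$, then
\[
\IE_sU_m(s,\tau)\le C\lambda^{-1}(\lambda m)^{-\beta}\,\IE_s(\tau-s)+Cm(\lambda m)^{1/d}\,\one\{s>0\}.
\]
\end{itemize}
\end{prop}

\begin{proof}
For $j\in\Z$ let $\sigma_j=\tau\wedge\min\{k\ge s:H_k\ge jm\}$. The interval $[\sigma_j,\sigma_{j+1})$ consists of the times $k\in[s,\tau)$ with $jm\le H_k<(j+1)m$. Let $\rho_j$ be the first time in this interval whose age lies in $[m,2m)$, or $\sigma_{j+1}$ if there is none. This is a stopping time. Put
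\begin{gather*}
G_j=\{\rho_j<\sigma_{j+1}\},\qquad Y_j=\|M_{\sigma_{j+1}}-M_{\rho_j}\|,\\
A_j=\{X_k:\ k<\sigma_j,\ k\text{ is fresh},\ (j-2)m<H_k<jm\}.
\end{gather*}
The set $A_j$ is $\F_{\sigma_j}$-measurable. It has at most $2m$ elements, because the values of $H$ at distinct fresh times differ by at least $1$.

If $k\in[\sigma_j,\sigma_{j+1})$ has age in $[m,2m)$, then
\begin{equation}\label{e:window}
(j-2)m<H_{\iota(k)}<jm\le H_{\sigma_j},
\end{equation}
so $X_k\in A_j$. Applying Proposition~\ref{p:set} on each interval $[\rho_j,\sigma_{j+1})$, we get
\begin{equation}\label{e:base}
\IE_sU_m(s,\tau)\le C\mu^{-1}(\mu m)^{1/d}\,\IE_s\sum_j\one_{G_j}\bigl(Y_j+\mu(H_{\sigma_{j+1}}-H_{\rho_j})\bigr).
\end{equation}
For every $y>0$ we have $Y_j\le y+y^{1-p}Y_j^p$. The intervals are disjoint, so~\eqref{e:bdg} gives
\begin{equation}\label{e:Y}
\IE_s\sum_j\one_{G_j}Y_j\le y\,\IE_s\sum_j\one_{G_j}+Cy^{1-p}\,\IE_s(\tau-s).
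\end{equation}

For (i), note that at most $(H_\tau-H_s)/m+2$ of the intervals are nonempty, and that the increments of $H$ in~\eqref{e:base} add up to at most $H_\tau-H_s$. Now take $y=B\mu m$.

For (ii), take $\mu=\lambda$ and $y=\lambda m$. On $G_j$ we have $H_{\sigma_{j+1}}-H_{\rho_j}\le m+K/\lambda\le(1+K)m$. Therefore
\begin{equation}\label{e:large}
\IE_sU_m(s,\tau)\le Cm(\lambda m)^{1/d}\,\IE_s\sum_j\one_{G_j}+C\lambda^{-1}(\lambda m)^{-\beta}\,\IE_s(\tau-s).
\end{equation}
Suppose that $G_j$ occurs. If $\iota(\rho_j)<s$, then $s>0$ and, by~\eqref{e:window}, $(j-2)m<H_s<(j+1)m$. This is possible for at most three values of $j$. Otherwise $\sigma_{j-2}\le\iota(\rho_j)<\rho_j<\sigma_{j+1}$, and~\eqref{e:cancel} forces
\[
\max_{\sigma_{j-2}\le k\le\sigma_{j+1}}\|M_k-M_{\sigma_{j-2}}\|\ge\frac{\lambda m}2.
\]
Since $\sum_j(\sigma_{j+1}-\sigma_{j-2})=3(\tau-s)$, Markov's inequality and~\eqref{e:bdg} yield
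\[
\IE_s\sum_j\one_{G_j}\le3\cdot\one\{s>0\}+C(\lambda m)^{-p}\,\IE_s(\tau-s).
\]
Substituting this into~\eqref{e:large} proves (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{p:drift}}

Introduce the scales
\[
w=\lambda^{-1/\beta}\ge1,\qquad T=w^p=\lambda^{-1}w^{1+1/d},\qquad u=(n/T)^{1/3}.
\]
Since $\lambda w^{-1/d}=\lambda^\theta$ and $u^{-\beta}=(\lambda^pn^\beta)^{-1/3}$, we have to show that
\begin{equation}\label{e:goal}
\IP[w^{1/d}H_n<cn]\le Cu^{-\beta}.
\end{equation}
We may assume that $u$ exceeds any given constant. Let $B\in[1,u]$ be a constant, to be fixed shortly, and put $m_0=Bw/\lambda$ and $m_1=uw/\lambda$. All sums over $m$ below run over powers of $2$.

For $m\le m_0$ we use Proposition~\ref{p:age}(i) with
\[
\mu_m=\min\bigl\{1,\lambda(m_0/m)^{1/2}\bigr\}\in[\lambda,1].
\]
Then $\mu_mm\le Bw(m/m_0)^{1/2}$. Also, since $\lambda^{-1}(\lambda m_0)^{-\beta}=B^{-\beta}\le1$,
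\[
\mu_m^{-1}(\mu_mm)^{-\beta}\le m^{-\beta}+(m/m_0)^{(1-\beta)/2}.
\]
As $0<\beta<1$, it follows that
\[
\sum_{m\le m_0}(\mu_mm)^{1/d}\le C(Bw)^{1/d},\qquad \sum_{m\le m_0}\mu_m^{-1}(\mu_mm)^{-\beta}\le C.
\]
For $m_0<m\le m_1$ we use Proposition~\ref{p:age}(ii), together with
\[
\sum_{m>m_0}\lambda^{-1}(\lambda m)^{-\beta}\le CB^{-\beta},\qquad \sum_{m\le m_1}m(\lambda m)^{1/d}\le Cu^2T.
\]

Let $V(s,\tau)$ be the number of fresh times in $[s,\tau)$ plus $\sum_{m\le m_1}U_m(s,\tau)$. The number of fresh times is at most $H_\tau-H_s$. In the sum of the preceding bounds, the coefficient of $\IE_s(\tau-s)$ is at most $C(B^{1-p}+B^{-\beta})$. We fix $B$ so that this is at most $1/8$. Then there are constants $C_1,C_2\ge1$ such that, with $\kappa=C_1w^{1/d}$,
\begin{equation}\label{e:V}
\IE_sV(s,\tau)\le\kappa\,\IE_s(H_\tau-H_s)+\tfrac18\,\IE_s(\tau-s)+C_2u^2T.
\end{equation}

It remains to pass from expectations to probabilities. Let $L=\lceil8C_2u^2T\rceil$ and $I=\lfloor n/L\rfloor$. As $u$ is large, $I\ge cu$ and $IL\ge n/2$. For $0\le i<I$ and $s=iL$, define
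\begin{gather*}
\tau_i=(s+L)\wedge\min\{k\ge s:\kappa(H_k-H_s)\ge L\},\\
\xi_i=V(s,\tau_i)-\kappa(H_{\tau_i}-H_s).
\end{gather*}
The variable $\xi_i$ is $\F_{s+L}$-measurable, and $\IE_s\xi_i\le L/4$ by~\eqref{e:V}. One step increases $\kappa H$ by at most $\kappa K/\lambda\le C_1KT$, so $|\xi_i|\le CL$. Chebyshev's inequality for the martingale with increments $\xi_i-\IE_{iL}\xi_i$ gives
\begin{equation}\label{e:bad1}
\IP\Bigl[\sum_{i<I}\xi_i>\frac{IL}2\Bigr]\le\frac CI\le Cu^{-\beta}.
\end{equation}
Next, $IL-V(0,IL)=\sum_{m>m_1}U_m(0,IL)$. By Proposition~\ref{p:age}(ii) with $s=0$, its mean is at most $Cu^{-\beta}IL$. Hence
\begin{equation}\label{e:bad2}
\IP\bigl[V(0,IL)<\tfrac34IL\bigr]\le Cu^{-\beta}.
\end{equation}

Finally, for $s=iL$,
\[
V(s,s+L)\le\xi_i+2\kappa(H_{s+L}-H_s).
\]
This is clear if $\tau_i=s+L$, and otherwise the right-hand side is at least $\kappa(H_{s+L}-H_s)\ge L$. Sum over $i$. Outside the events in~\eqref{e:bad1} and~\eqref{e:bad2}, we obtain $\frac34IL\le\frac12IL+2\kappa H_n$, so that $\kappa H_n\ge n/16$. This proves~\eqref{e:goal}. \qed

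\section{On the number of returns to a given set}\label{s:set}

\subsection{A preliminary fact}

We need a convex function with a corner at every point of a prescribed set. Call $v\in\R^d$ a \emph{slope} of $\varphi:\R^d\to\R$ at $x$ if $\varphi(x+z)-\varphi(x)\ge v\cdot z$ for all $z$. The next lemma is a form of the classical existence theorem for power diagrams with prescribed cell volumes; see~\cite{AHA}. We include the standard variational proof.

\begin{lmm}\label{l:convex}
Let $P\subset\R^d$ be a compact set of positive volume, and let $A\subset\R^d$ be finite and nonempty. There is a function $\varphi:\R^d\to\R$ which has a slope in $P$ at every point, and which has at every $x\in A$ two slopes $v,v'$ with $\|v-v'\|\ge(\vol P/|A|)^{1/d}$.
\end{lmm}

\begin{proof}
For $t\in\R^A$ put $\psi_t(v)=\max_{x\in A}(v\cdot x-t_x)$ and
\[
\Phi(t)=\frac1{\vol P}\int_P\psi_t(v)\,dv+\frac1{|A|}\sum_{x\in A}t_x.
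\]
The function $\Phi$ is continuous, and it does not change when the same number is added to all $t_x$. On the set $\{\min_xt_x=0\}$ its first term is bounded below, and its second term tends to infinity with $\max_xt_x$. Hence $\Phi$ has a global minimizer, which we denote by $t$.

Let $P_x=\{v\in P:\psi_t(v)=v\cdot x-t_x\}$. Distinct sets $P_x$ meet only within hyperplanes. By dominated convergence,
\[
0=\frac{\partial\Phi}{\partial t_x}(t)=\frac1{|A|}-\frac{\vol P_x}{\vol P}.
\]
The compact set $P_x$ lies in a cube whose side equals its diameter. It therefore contains two points at distance at least $(\vol P/|A|)^{1/d}$.

Now define $\varphi(y)=\max_{v\in P}(v\cdot y-\psi_t(v))$. Every maximizing $v$ is a slope of $\varphi$ at $y$. For $x\in A$ we have $v\cdot x-\psi_t(v)\le t_x$, with equality on $P_x$. So all points of $P_x$ are slopes at $x$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:set}}

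There are only countably many possible sets $A$. After conditioning on $\F_\sigma$ we may treat $A$ as fixed, and we may assume that it is nonempty. Complete $\ell$ to an orthonormal basis $\ell,\ell_2,\dots,\ell_d$, and let
\[
P=\{v\in\R^d:\ |v\cdot\ell|\le1,\ |v\cdot\ell_i|\le\mu\text{ for }2\le i\le d\}.
\]
Then $\vol P\ge\mu^{d-1}$. By~\eqref{e:clock} and $\lambda\le\mu$, every $v\in P$ satisfies
\begin{equation}\label{e:slope}
\|v\|\le\sqrt d,\qquad |v\cdot\delta_k|\le C\mu(H_{k+1}-H_k).
\end{equation}
Take $\varphi$ from Lemma~\ref{l:convex}. It is Lipschitz, so all the expectations below are finite. Using a slope in $P$ at $X_k$, we have at every time $k\in[\sigma,\tau)$
\[
\IE\bigl(\varphi(X_{k+1})-\varphi(X_k)\mid\F_k\bigr)\ge-C\mu(H_{k+1}-H_k).
\]
If $k$ is a return and $X_k\in A$, we use the two slopes $v,v'$ instead. Since $\delta_k=0$, Condition E$_0$ gives
\begin{align*}
\IE\bigl(\varphi(X_{k+1})-\varphi(X_k)\mid\F_k\bigr)
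&\ge\IE\bigl(\max\{v\cdot\Delta_k,\,v'\cdot\Delta_k\}\mid\F_k\bigr)\\
&=\IE\bigl(((v-v')\cdot\Delta_k)^+\mid\F_k\bigr)
\ge hr\,\mu(\mu m)^{-1/d}.
\end{align*}
Summing over $k\in[\sigma,\tau)$, we find that
\[
hr\,\mu(\mu m)^{-1/d}\,\IE(W\mid\F_\sigma)\le\IE\bigl(\varphi(X_\tau)-\varphi(X_\sigma)+C\mu(H_\tau-H_\sigma)\mid\F_\sigma\bigr).
\]
If $v\in P$ is a slope at $X_\tau$, then by~\eqref{e:slope}
\[
\varphi(X_\tau)-\varphi(X_\sigma)\le v\cdot(X_\tau-X_\sigma)\le\sqrt d\,\|M_\tau-M_\sigma\|+C\mu(H_\tau-H_\sigma).
\]
The last two displays prove the proposition. \qed

\begin{rmk}\label{r:range}
Let $X$ be a martingale which satisfies M$_2$, and for which the inequality in E$_0$ holds at all times. The proof just given applies with $\mu=1$ and with no term involving $H$. Define ages by the clock $H=N$. For $s=0$ and $\tau=n$, the event $G_j$ requires $1\le j\le N_n/m$. Thus~\eqref{e:base}, \eqref{e:bdg} and the Cauchy--Schwarz inequality give
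\[
\IE U_m(0,n)\le Cm^{1/d-1/2}(n\,\IE N_n)^{1/2}.
\]
Since $n=N_n+\sum_{m\le n}U_m(0,n)$, for $n\ge2$ we obtain
\[
\IE N_n\ge cn\quad(d\ge3),\qquad \IE N_n\ge\frac{cn}{\log^2n}\quad(d=2).
\]
Fix $\gamma\in(0,1)$ and apply this conditionally on successive time intervals of length $\lceil n^{1-\gamma/2}\rceil$. For large $n$, the process visits at least $n^{1-\gamma}$ sites during each interval with conditional probability at least $c/\log^2n$. Hence
\[
\IP[N_n<n^{1-\gamma}]\le\exp\bigl(-cn^{\gamma/2}/\log^2n\bigr).
\]
For martingales on $\Z^d$, this answers the question at the end of~\cite{MP} of whether a stretched-exponential bound holds for every $\gamma>0$.
\end{rmk}

\end{document}
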